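\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\bm E}
\newcommand{\bH}{\bm H}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bW}{\bm W}
\newcommand{\ba}{\bm a}
\newcommand{\bff}{\bm f}
\newcommand{\bo}{\bm\omega}
\newcommand{\te}{\tilde\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On finding a penetrable obstacle with one electromagnetic wave
of arbitrary polarization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata showed that one electromagnetic wave, recorded at its source for a
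finite time, reveals the distance to a penetrable obstacle and the type of its
contrast. His result has two parts, and we give a short, self-contained proof
of each. The first part, a pair of asymptotic inequalities for the indicator
function in a general isotropic medium, is read off from one reciprocity
identity. The second part, the distance formula in a homogeneous background,
is obtained by cutting out a thin cone around the axis of the source. This
replaces the three cases of the original argument. It also removes the
assumptions on the curvature of the obstacle and on the direction of the
source, and lowers the regularity of the boundary from $C^2$ to $C^1$.

\medskip\noindent
AMS: 35R30, 78A46, 35Q61, 35B40
\end{abstract}

\section{Introduction}

The enclosure method, introduced by Ikehata \cite{I1}, reads the position of
an unknown obstacle from the exponential behaviour of an indicator function
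with a large parameter. Its time domain version needs only one wave over a
finite time interval; see \cite{IW} for scalar waves and \cite{IS} for a
survey. For the Maxwell system, impenetrable obstacles were treated in
\cite{IM1,IM2,IM3} and penetrable ones in \cite{IP}. The aim of the present
paper is to prove the two theorems of \cite{IP}, and their corollary, by a
simpler argument. We know of no earlier proof other than the original one,
which we cite with the numbering of its arXiv version.

We begin with the setting. An isotropic medium is given by its permittivity
$\epsilon$, permeability $\mu$ and conductivity $\sigma$. These are real
functions in $L^\infty(\R^3)$, with $\epsilon$ and $\mu$ bounded below by a
positive constant and $\sigma\ge0$. The background medium
$(\epsilon_0,\mu_0,\sigma_0)$ is another triple of this kind. The two triples
agree outside a nonempty bounded open set $D$, the obstacle. We write
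$\epsilon_r=\epsilon/\epsilon_0$ and $\mu_r=\mu/\mu_0$.

The source occupies an open ball $B$ with centre $p$ and radius $\eta$, where
$\overline B\cap\overline D=\emptyset$. Take $0<T<\infty$, a unit vector $\ba$
and a real function $f\in H^1(0,T)$ with $f(0)=0$. The electric and magnetic
fields solve
\begin{equation}\label{maxwell}
\left\{
\begin{array}{ll}
\epsilon\,\partial_t\bE-\nabla\times\bH=-\sigma\bE+f(t)\chi_B(x)\ba
 &\text{in }\R^3\times\,]0,T[,\\[1mm]
\mu\,\partial_t\bH+\nabla\times\bE=\bm0
 &\text{in }\R^3\times\,]0,T[,\\[1mm]
\bE|_{t=0}=\bH|_{t=0}=\bm0 &\text{in }\R^3.
\end{array}
\right.
\end{equation}
Let $(\bE_0,\bH_0)$ solve the same system in the background medium.

\medskip\noindent
{\bf Problem.} What does the restriction of $\bE$ to $B\times\,]0,T[$ tell us
about $D$?

\medskip
For $\tau>0$ put
\[
(\bW_e,\bW_m)=\int_0^Te^{-\tau t}(\bE,\bH)\,dt,\qquad
(\bV_e,\bV_m)=\int_0^Te^{-\tau t}(\bE_0,\bH_0)\,dt,
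\]
\[
\tilde f(\tau)=\int_0^Te^{-\tau t}f(t)\,dt,\quad
\bff=\tilde f(\tau)\chi_B\ba,\quad
\te=\epsilon+\frac\sigma\tau,\quad
\te_0=\epsilon_0+\frac{\sigma_0}\tau .
\]
All asymptotic statements refer to $\tau\to\infty$. From
$|f(t)|\le\|f'\|_{L^2}\sqrt t$ we get
\begin{equation}\label{fbound}
\tilde f(\tau)=O(\tau^{-3/2}).
\end{equation}

\begin{definition}[\cite{IP}]
The indicator function is
\[
I(\tau)=\int_{\R^3}\bff\cdot(\bW_e-\bV_e)\,dx .
\]
\end{definition}

The first theorem is Theorem 1.1 of \cite{IP}. It requires no regularity of
the coefficients or of $\partial D$.

\begin{theorem}\label{thm1}
For every fixed $T$,
\begin{align}
I(\tau)&\le\tau\int_D\Big\{\frac{\te_0}{\te}(\te_0-\te)|\bV_e|^2
 +(\mu-\mu_0)|\bV_m|^2\Big\}dx+O(\tau^{-5/2}e^{-\tau T}),\label{upper}\\
I(\tau)&\ge\tau\int_D\Big\{(\te_0-\te)|\bV_e|^2
 +\frac{\mu_0}{\mu}(\mu-\mu_0)|\bV_m|^2\Big\}dx
 +O(\tau^{-5/2}e^{-\tau T}).\label{lower}
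\end{align}
\end{theorem}

For the second theorem let $\epsilon_0$, $\mu_0$ and $\sigma_0$ be constant,
and set
\[
T_0=2\sqrt{\mu_0\epsilon_0}\,\dist(D,B),\qquad
g_1=2-\frac1{\epsilon_r}-\mu_r,\qquad
g_2=2-\epsilon_r-\frac1{\mu_r}.
\]
The jump conditions of \cite{IP} are:

\medskip
(A.I) $\operatorname{ess\,inf}_Dg_1>0$;

\smallskip
(A.II) $\operatorname{ess\,inf}_Dg_2>0$.

\begin{theorem}\label{thm2}
Let $\epsilon_0$, $\mu_0$ and $\sigma_0$ be constant.

{\rm(i)} If $T\le T_0$, then $e^{\tau T}I(\tau)\to0$.

{\rm(ii)} Let $T>T_0$, and suppose that
\begin{equation}\label{flower}
\liminf_{\tau\to\infty}\tau^\gamma|\tilde f(\tau)|>0
\quad\text{for some }\gamma\in\R .
\end{equation}
Suppose also that $\partial D$ is $C^1$ near at least one of its points closest
to $p$. Then
\[
\lim_{\tau\to\infty}e^{\tau T}I(\tau)=
\begin{cases}
-\infty&\text{under {\rm(A.I)}},\\
+\infty&\text{under {\rm(A.II)}},
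\end{cases}
\]
and in both cases
\begin{equation}\label{logformula}
\lim_{\tau\to\infty}\frac1\tau\log|I(\tau)|
=-2\sqrt{\mu_0\epsilon_0}\,\dist(D,B).
\end{equation}
\end{theorem}

We compare this with the original statement.

\smallskip
$\bullet$ Theorem 1.2 of \cite{IP} has $T<T_0$ in (i). In (ii) it requires a
$C^2$ boundary and one of three further conditions. Conditions (B.I) and
(B.II) ask that there be finitely many closest points, each satisfying a
strict curvature inequality. Condition (B.III) asks that $\ba$ not be normal
to $\partial D$ at some closest point. None of these is assumed here, so
Theorem \ref{thm2} contains that theorem.

\smallskip
$\bullet$ Statement (ii) becomes false if $C^1$ is replaced by Lipschitz; see
Remark \ref{cone}.

\smallskip
Following \cite{IM2,IP}, one may also use two linearly independent unit
vectors $\ba_1,\ba_2$, with indicator functions $I_1,I_2$. The next statement
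is Corollary 1.1 of \cite{IP} without its $C^2$ hypothesis.

\begin{corollary}\label{cor}
Theorem \ref{thm2} holds for $I_1+I_2$ in place of $I$, with no assumption on
$\partial D$.
\end{corollary}

By a solution of \eqref{maxwell} we mean the usual finite energy solution,
that is, the unique distributional solution with
$\bE,\bH\in C([0,T];L^2(\R^3)^3)$. It exists by semigroup theory \cite{DL},
because the Maxwell operator is skew-adjoint in the energy inner product and
$\sigma$ gives a bounded perturbation. Nothing else about the direct problem
is used.

Section 2 proves Theorem \ref{thm1}. Special cases of the identity in Lemma
\ref{green} occur in \cite{IP}, for instance as (2.16) and (2.17). We use it in
the manner of the classical dual variational principles (see \cite{MSB} for
their use in electromagnetism), and the outcome is of the type found for the
conductivity equation in \cite{KSS,Isize}. The representation formula and the
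estimate of the scattered field in \cite{IP} are then unnecessary. So is the
separate reduction to a time independent system.

Section 3 proves Theorem \ref{thm2} and Corollary \ref{cor}. The explicit
dipole field used there is that of \cite{IM1,IP}, and we derive it again. The
new step is Lemma \ref{axis}. It replaces the case analysis of \cite{IP}, which
relies on comparison balls, the Laplace method on $\partial D$ and integral
estimates from \cite{IT}. Section 4 lists some remaining questions.

\section{Proof of Theorem 1.1}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and the norm of
$L^2(\R^3)^3$. The letters $c,C$ denote positive constants independent of
$\tau$, which may change from line to line. We write $X\doteq Y$ when
$X-Y=O(\tau^{-5/2}e^{-\tau T})$.

Let $(\alpha,\beta)$ be either $(\te,\mu)$ or $(\te_0,\mu_0)$. A pair
$\bU=(\bU_e,\bU_m)$ of real $L^2$ fields depending on $\tau$ will be called an
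{\it approximate solution for} $(\alpha,\beta)$ if the residuals
\begin{equation}\label{residual}
\bm R=\nabla\times\bU_m-\tau\alpha\bU_e+\bff,\qquad
\bm S=\nabla\times\bU_e+\tau\beta\bU_m
\end{equation}
satisfy $\|\bm R\|+\|\bm S\|=O(e^{-\tau T})$. Multiplying \eqref{maxwell} by
$e^{-\tau t}$ and integrating in $t$, we see that $\bW=(\bW_e,\bW_m)$ is an
approximate solution for $(\te,\mu)$, with
\[
\bm R=e^{-\tau T}\epsilon\bE(\cdot,T),\qquad
\bm S=-e^{-\tau T}\mu\bH(\cdot,T).
\]
In the same way $\bV=(\bV_e,\bV_m)$ is one for $(\te_0,\mu_0)$.

\begin{lemma}\label{green}
If $\bU$ and $\bU'$ are approximate solutions for $(\alpha,\beta)$ and
$(\alpha',\beta')$ respectively, then
\begin{equation}\label{recip}
(\bff,\bU'_e)\doteq
\tau\int_{\R^3}(\alpha\,\bU_e\cdot\bU'_e+\beta'\,\bU_m\cdot\bU'_m)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The fields and their curls are in $L^2$, and test fields are dense in
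$H(\mathrm{curl},\R^3)$. Hence
$(\nabla\times\bU_m,\bU_e')=(\nabla\times\bU'_e,\bU_m)$. By \eqref{residual},
the left side of \eqref{recip} minus the right side is therefore
\begin{equation}\label{defect}
(\bm R,\bU'_e)-(\bm S',\bU_m)=O(e^{-\tau T})\,(\|\bU_e'\|+\|\bU_m\|).
\end{equation}
The case $\bU'=\bU$ gives
$c\tau(\|\bU_e\|+\|\bU_m\|)\le\|\bff\|+Ce^{-\tau T}$. By \eqref{fbound}, every
approximate solution thus has norm $O(\tau^{-5/2})$. Inserting this in
\eqref{defect} proves \eqref{recip}.
\end{proof}

Theorem \ref{thm1} is the case $\bU=\bV$ of the following proposition.

\begin{proposition}\label{prop}
Inequalities \eqref{upper} and \eqref{lower} hold with $\bV$ replaced on their
right sides by any approximate solution $\bU$ for $(\te_0,\mu_0)$.
\end{proposition}

\begin{proof}
The pairs $(\bU,\bV)$ and $(\bV,\bU)$ give the same right side in
\eqref{recip}, so $(\bff,\bV_e)\doteq(\bff,\bU_e)$. Hence
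\begin{align*}
I&\doteq2(\bff,\bW_e)-(\bff,\bW_e)-(\bff,\bU_e),\\
-I&\doteq2(\bff,\bU_e)-(\bff,\bW_e)-(\bff,\bU_e).
\end{align*}
Evaluate each term by \eqref{recip}. For the doubled term use the pair
$(\bU,\bW)$ in the first line and $(\bW,\bU)$ in the second. For the other two
terms use $(\bW,\bW)$ and $(\bU,\bU)$. With
$Q=\te_0|\bU_e|^2+\mu_0|\bU_m|^2$ this gives
\begin{align*}
I&\doteq\tau\int_{\R^3}\big\{(2\te_0\bU_e\cdot\bW_e-\te|\bW_e|^2)
 +(2\mu\bU_m\cdot\bW_m-\mu|\bW_m|^2)-Q\big\}dx,\\
-I&\doteq\tau\int_{\R^3}\big\{(2\te\bU_e\cdot\bW_e-\te|\bW_e|^2)
 +(2\mu_0\bU_m\cdot\bW_m-\mu|\bW_m|^2)-Q\big\}dx .
\end{align*}
Since $2\bm y\cdot\bm z-\lambda|\bm z|^2\le|\bm y|^2/\lambda$ for $\lambda>0$,
the two integrands are at most
\[
\Big(\frac{\te_0^2}{\te}-\te_0\Big)|\bU_e|^2+(\mu-\mu_0)|\bU_m|^2
\quad\text{and}\quad
(\te-\te_0)|\bU_e|^2+\Big(\frac{\mu_0^2}{\mu}-\mu_0\Big)|\bU_m|^2,
\]
respectively. Both expressions vanish outside $D$. The first yields
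\eqref{upper} and the second yields \eqref{lower}.
\end{proof}

\section{Proof of Theorem 1.2}

From now on $\epsilon_0$, $\mu_0$ and $\sigma_0$ are constant. Let $r=|x-p|$
and $\bo=(x-p)/r$, and let $\theta$ be the angle between $\bo$ and $\ba$. Put
\[
k=\tau\sqrt{\mu_0\te_0}=\tau\sqrt{\mu_0\epsilon_0}+O(1),\qquad
d=\dist(p,D)=\dist(D,B)+\eta,
\]
\[
w(x)=\frac{e^{-2k(r-d)}}{r^2}.
\]
For a set $\Sigma$ of directions with solid angle $|\Sigma|$, polar
coordinates give
\begin{equation}\label{polar}
\int_{\{r\ge d,\ \bo\in\Sigma\}}w\,dx=\frac{|\Sigma|}{2k}.
\end{equation}

\subsection{An exact solution in the homogeneous background}

The function
\[
u(x)=\tilde f(\tau)\int_B\frac{e^{-k|x-y|}}{4\pi|x-y|}\,dy
\]
belongs to $H^2(\R^3)$ and solves $(k^2-\Delta)u=\tilde f\chi_B$. Define
\[
\bU_e=\frac{k^2u\,\ba-\nabla(\ba\cdot\nabla u)}{\tau\te_0},\qquad
\bU_m=\ba\times\nabla u .
\]
Then
$\nabla\times\bU_m=\ba\Delta u-\nabla(\ba\cdot\nabla u)=\tau\te_0\bU_e-\bff$
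and $\nabla\times\bU_e=-\tau\mu_0\bU_m$. Both residuals vanish, so
Proposition \ref{prop} applies to $\bU$.

Let $r>\eta$. On the sphere $|y-p|=t<\eta$, the variable $\ell=|x-y|$ runs
over $[r-t,r+t]$, and $dS=2\pi t\ell\,d\ell/r$. Hence
\[
u=\tilde f\,b\,\frac{e^{-kr}}r,\qquad
b=\frac1k\int_0^\eta t\sinh kt\,dt\sim\frac{\eta e^{k\eta}}{2k^2}.
\]
Thus $\tau\mu_0k^2u^2=Nw$, where the number
$N=\tau\mu_0k^2b^2\tilde f^2e^{-2kd}$ satisfies, for large $\tau$,
\begin{equation}\label{N}
c\,\tau^{-1}\tilde f^2e^{-\tau T_0}\le N\le
C\,\tau^{-1}\tilde f^2e^{-\tau T_0}.
\end{equation}

Put $s=1/(kr)$. The radial derivatives of $u$ are $u'=-k(1+s)u$ and
$u''=k^2u-2u'/r$. Let $\ba_\parallel$ and $\ba_\perp$ be the components of
$\ba$ parallel and orthogonal to $\bo$. Then
$\nabla(\ba\cdot\nabla u)=u''\ba_\parallel+(u'/r)\ba_\perp$, and so
\[
\bU_e=\tau\mu_0u\,\{(1+s+s^2)\ba_\perp-2s(1+s)\ba_\parallel\},\qquad
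\bU_m=-k(1+s)u\,\ba\times\bo .
\]
The two energy densities outside $\overline B$ are therefore
\begin{equation}\label{density}
\begin{split}
\tau\te_0|\bU_e|^2&=Nw\,\{(1+s+s^2)^2\sin^2\theta+4s^2(1+s)^2\cos^2\theta\},\\
\tau\mu_0|\bU_m|^2&=Nw\,(1+s)^2\sin^2\theta .
\end{split}
\end{equation}

\subsection{Cutting out the axis of the source}

The leading terms in \eqref{density} vanish on the axis $\sin\theta=0$, where
a term of relative size $k^{-2}$ remains. That term can dominate only in a
cone of aperture $O(1/k)$. The next lemma shows that such a cone is too thin
to matter.

\begin{lemma}\label{axis}
Suppose that $\partial D$ is $C^1$ near a point $q\in\partial D$ with
$|q-p|=d$. Then for every $M>0$,
\[
\lim_{k\to\infty}k^3\int_D(k^2\sin^2\theta-M)\,w\,dx=+\infty .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\{r\ge d,\ k^2\sin^2\theta\le M+1\}$. On $D$ we have
\[
k^2\sin^2\theta-M\ge1-(M+1)\chi_\Gamma .
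\]
For large $k$ the solid angle of $\Gamma$ is
$4\pi\big(1-\sqrt{1-(M+1)/k^2}\,\big)\le4\pi(M+1)/k^2$. By \eqref{polar},
$k^3\int_\Gamma w\,dx\le2\pi(M+1)$. It remains to show that
$k^3\int_Dw\,dx\to\infty$.

As $q$ is a closest point, $\bm n=(q-p)/d$ is the inner unit normal of $D$ at
$q$. Fix $y$ with $y\cdot\bm n>0$. Then $q+y/k\in D$ for large $k$, and
$w(q+y/k)\to d^{-2}e^{-2y\cdot\bm n}$. The substitution $x=q+y/k$ and Fatou's
lemma give
\[
\liminf_{k\to\infty}k^3\int_Dw\,dx\ge
d^{-2}\int_{y\cdot\bm n>0}e^{-2y\cdot\bm n}\,dy=\infty .\qedhere
\]
\end{proof}

\subsection{End of the proof}

On $D$ we have $s\le1/(kd)$. Hence each density in \eqref{density} equals
\[
Nw\,\{(1+O(k^{-1}))\sin^2\theta+O(k^{-2})\},
\]
and $\te/\te_0=\epsilon_r+O(k^{-1})$, all uniformly on $D$. In \eqref{upper}
the densities carry the bounded coefficients $\te_0/\te-1$ and $\mu_r-1$,
whose sum is $-g_1+O(k^{-1})$. In \eqref{lower} they carry $1-\te/\te_0$ and
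$1-1/\mu_r$, whose sum is $g_2+O(k^{-1})$. Proposition \ref{prop} therefore
says that, for $j=1,2$,
\begin{equation}\label{both}
(-1)^jI(\tau)\ge N\int_D\{(g_j+O(k^{-1}))\sin^2\theta+O(k^{-2})\}\,w\,dx
-C\tau^{-5/2}e^{-\tau T}.
\end{equation}

By \eqref{polar}, $\int_Dw\,dx\le2\pi/k$. Using both values of $j$ in
\eqref{both}, together with \eqref{fbound} and \eqref{N}, we obtain
\begin{equation}\label{size}
|I(\tau)|\le C\tau^{-5}e^{-\tau T_0}+C\tau^{-5/2}e^{-\tau T}.
\end{equation}
This proves (i).

For (ii), take $j=1$ under (A.I) and $j=2$ under (A.II). Then $g_j$ has a
positive lower bound on $D$. By \eqref{both} there are $c,M>0$ such that, for
large $\tau$,
\begin{equation}\label{signed}
(-1)^jI(\tau)\ge cN\int_D(\sin^2\theta-Mk^{-2})\,w\,dx
-C\tau^{-5/2}e^{-\tau T}.
\end{equation}
By Lemma \ref{axis} the integral is eventually at least $k^{-5}$. So
\eqref{flower} and \eqref{N} give
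\[
(-1)^jI(\tau)\ge c\,\tau^{-6-2\gamma}e^{-\tau T_0}-C\tau^{-5/2}e^{-\tau T}.
\]
Since $T>T_0$, the first term dominates, and
$(-1)^je^{\tau T}I(\tau)\to+\infty$. The same lower bound and \eqref{size}
give \eqref{logformula}. Theorem \ref{thm2} is proved.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor}]
Estimates \eqref{size} and \eqref{signed} used no regularity of $\partial D$.
The former holds for $I_1+I_2$ and gives (i). For (ii), add the inequalities
\eqref{signed} for $\ba_1$ and $\ba_2$. The function
$|\ba_1\times\bo|^2+|\ba_2\times\bo|^2$ has a positive minimum on the unit
sphere, so for large $\tau$
\[
(-1)^j(I_1+I_2)\ge cN\int_Dw\,dx-C\tau^{-5/2}e^{-\tau T}.
\]
For each $\delta>0$ the open set $D\cap\{r<d+\delta\}$ is nonempty, and hence
$\int_Dw\,dx\ge c_\delta e^{-2k\delta}$ with $c_\delta>0$. By \eqref{flower}
and \eqref{N}, for every $T_1\in\,]T_0,T[$ we then have
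$(-1)^j(I_1+I_2)\ge e^{-\tau T_1}$ for large $\tau$. Together with
\eqref{size} this gives both limits.
\end{proof}

\begin{remark}\label{cone}
A sharp tip on the axis can reverse the sign in Theorem \ref{thm2} (ii). Let
$\eta<1$, $\delta=1/200$ and
\[
D=\{1<r<2,\ 1-\cos\theta<\delta(r-1)^2\}.
\]
This is a Lipschitz domain with a conical tip, and $d=1$. Take
$\sigma=\sigma_0=0$, and $\epsilon_r=2/3$, $\mu_r=1/3$ on $D$. Then $g_1=1/6$,
so (A.I) holds. In \eqref{lower} the two densities have coefficients $1/3$ and
$-2$. Put $t=r-1$ and let $k\ge1$. On $D$ we have $\sin^2\theta\le2\delta t^2$,
$\cos^2\theta\ge3/4$ and $1/(2k)\le s\le1$. The section of $D$ at radius $r$
has solid angle $2\pi\delta t^2$. Proposition \ref{prop} and \eqref{density}
give
\[
I(\tau)\ge2\pi\delta N\int_0^1e^{-2kt}t^2
\Big(\frac1{4k^2}-16\delta t^2\Big)dt-C\tau^{-5/2}e^{-\tau T}.
\]
The integral is asymptotic to $(1/16-12\delta)k^{-5}=k^{-5}/400$. If $T>T_0$
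and \eqref{flower} holds, it follows that $e^{\tau T}I(\tau)\to+\infty$, in
spite of (A.I).
\end{remark}

\section{Further problems}

The argument leaves the following questions open.

\smallskip
$\bullet$ The theorem of \cite{IM2} for the Leontovich boundary condition uses
two directions of the source. Does a version of Lemma \ref{axis} for surface
integrals allow a single arbitrary direction there?

\smallskip
$\bullet$ Proposition \ref{prop} holds in any background, while Section 3
depends on the explicit field. For the layered backgrounds proposed in
\cite{IP}, one needs a substitute for \eqref{density}.

\smallskip
$\bullet$ Remark \ref{cone} disproves only the statement on the sign. Does the
distance formula \eqref{logformula} hold with one source for every Lipschitz
obstacle satisfying (A.I) or (A.II)?

\end{document}
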